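\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Good minimal models when $\nu=0$]{A simple proof of the existence of good minimal models in numerical dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cl}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
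\newtheorem{facts}[thm]{Facts}
\newtheorem{notanddef}[thm]{Notation and Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Gongyo's theorem that dlt pairs of numerical log Kodaira dimension $0$ have good minimal models. It uses the work of Birkar--Cascini--Hacon--McKernan and otherwise only classical tools.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
All varieties are defined over $\bC$, and our terminology is that of \cite{KM}. The main goal of minimal model theory is this statement:

\begin{conj}[Good minimal model conjecture]\label{conj}
A projective log canonical pair $(X,\Delta)$ with $K_X+\Delta$ pseudo-effective has a log minimal model whose log canonical divisor is semi-ample.
\end{conj}

For klt pairs of log general type it is proved in \cite{BCHM}. Proofs of the general case have been announced in the recent preprints \cite{O} and \cite{HJL}; they use far more machinery than appears below. Our subject is the case of numerical dimension $\nu=0$ (Definition \ref{def-nu}). We reprove the two main theorems of \cite{G1}, with real coefficients as in that paper.

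\begin{thm}\label{main1}
Let $(X,\Delta)$ be a projective $\bQ$-factorial dlt pair with $\nu(K_X+\Delta)=0$. Then $(X,\Delta)$ has a log minimal model $(X',\Delta')$ with $K_{X'}+\Delta'\sim_{\bR}0$. In fact, every log minimal model program with scaling of a divisor $H\geq A$, where $A$ is an effective ample $\bR$-divisor, ends with such a model.
\end{thm}

\begin{thm}\label{main2}
Let $(X,\Delta)$ be a projective log canonical pair with $\nu(K_X+\Delta)=0$. Then the invariant Iitaka dimension $K(K_X+\Delta)$ is $0$. If $\Delta$ is a $\bQ$-divisor, then also $\kappa(K_X+\Delta)=0$.
\end{thm}

For klt pairs, Theorem \ref{main1} is due to Druel \cite{D} and Theorem \ref{main2} to Nakayama \cite{N}. The proof in \cite{G1} obtains termination from \cite{BCHM} and the divisorial Zariski decomposition. It then uses dlt blow-ups, Shokurov's polytope and \cite{G2} to reduce abundance to numerically trivial klt pairs. That case is quoted from \cite{N} or \cite{A}, where, as in \cite{Ka1}, it rests on the positivity theory of algebraic fiber spaces. Campana--Koziarz--P\u{a}un \cite{CKP} and Kawamata \cite{Ka2} prove Theorem \ref{main2} for rational boundaries without the minimal model program. They use the Zariski decomposition and logarithmic versions of Simpson's theorem on cohomology jump loci \cite{S}.

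We keep \cite{BCHM}, which already enters in the existence of flips, and use none of the other results just listed. Two arguments replace them.

\begin{itemize}
\item[(a)] Termination comes from one inequality (Lemma \ref{bound}), a direct consequence of Kawamata--Viehweg vanishing.
\item[(b)] For a numerically trivial klt pair, Hodge symmetry and Serre duality show that the automorphisms of the pair act transitively on the Albanese variety. The kernel acts on a twisted pluricanonical form through an algebraic character. This character has absolute value one, because the form has finite volume. So it has finite order, and this forces $K_X+\Delta$ to be torsion (Proposition \ref{klt}).
\end{itemize}

Several ideas are borrowed. The plan of running a program with scaling until only flips remain is that of \cite{D} and \cite{G1}. Lemma \ref{bound} is a variant of \cite[V, 1.11]{N}, which is also proved by lifting sections from a curve (see \cite[Section 2]{Ka2}). For manifolds with $c_1=0$, the study of the canonical bundle through automorphisms and the Albanese map goes back to Calabi, Matsushima, Fujiki and Lieberman (see \cite{T}). The work closest to (b) is that of Xu \cite{X}. He constructs vector fields on a klt pair by a cyclic cover, Hodge symmetry and Serre duality, but he assumes $K_X+\Delta\sim_{\bQ}0$. Our point is that the construction survives a flat twist, and then proves this assumption. The twisted cover also appears in \cite{CKP} and \cite{Ka2}, and the volume argument is familiar from pluricanonical representations \cite[\S 14]{U}. Finally, the passage from klt to dlt pairs by a Mori fiber space is Gongyo's \cite[Theorem 3.1]{G2}; we include its proof.

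The article is arranged as follows. Section \ref{sec2} contains the definitions and the classical facts that we need. Section \ref{sec3} states what we take from \cite{BCHM}. We prove the inequality in Section \ref{sec4} and termination in Section \ref{sec5}. Section \ref{sec6} treats abundance and completes the proofs of both theorems.

\begin{notanddef}
The letter $\bK$ stands for $\bQ$ or $\bR$. In a pair $(X,\Delta)$, the variety $X$ is normal, $\Delta$ is an effective $\bR$-divisor, and $K_X+\Delta$ is $\bR$-Cartier. For an $\bR$-divisor $F$ on a normal projective variety $X$ we write
\[
H^0(X,F)=\{f\in\bC(X)^*\mid \dv f+F\geq0\}\cup\{0\},
\]
and $h^0(X,F)$ for its dimension. If $p\colon Y\to X$ is a birational morphism of such varieties and $F$ is an $\bR$-divisor on $Y$, then $H^0(Y,F)\subseteq H^0(X,p_*F)$.
\end{notanddef}

\section{Preliminaries}\label{sec2}

In this section $X$ is a normal projective variety of dimension $n$ and $D$ is an $\bR$-Cartier divisor on $X$.

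\begin{defi}[Numerical and invariant Iitaka dimensions]\label{def-nu}
We denote by $\nu(D)$ the largest integer $k\geq0$ such that
\[
\limsup_{m\to\infty}m^{-k}h^0(X,mD+A)>0
\]
for some ample Cartier divisor $A$, and put $\nu(D)=-\infty$ if there is no such $k$. If $D\sim_{\bR}E\geq0$, we put $K(D)=\kappa(E)$; if there is no such $E$, we put $K(D)=-\infty$.
\end{defi}

The hypothesis $\nu(D)=0$ will be used only through the following condition:
\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
D\text{ is pseudo-effective, and}\\
h^0(X,mD+B)=o(m)\text{ for every $\bR$-divisor $B$}.
\end{gathered}
\end{equation}

\begin{lem}\label{basic}
The following hold.
\begin{itemize}
\item[(1)] If $\nu(D)=0$ or $D\equiv0$, then $D$ satisfies \eqref{star}.
\item[(2)] Let $p\colon Y\to X$ be a resolution and $E\geq0$ a $p$-exceptional $\bR$-divisor. Then $D$ satisfies \eqref{star} if and only if $p^*D+E$ does.
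\item[(3)] If $D$ satisfies \eqref{star} and $D\sim_{\bR}E\geq0$, then $\kappa(E)=0$.
\end{itemize}
\end{lem}

\begin{proof}
(1) If $\nu(D)=0$, this follows from the definition, since every $B$ is bounded above by an ample Cartier divisor. If $D\equiv0$, the members of $|\lfloor mD+B\rfloor|$ have degree bounded independently of $m$. So they have bounded multiplicity at a fixed smooth point, and $H^0(X,mD+B)$ embeds in a fixed space of jets.

(2) Pseudo-effectivity is preserved by pull-back and by birational push-forward. For the growth condition, use
\begin{align*}
H^0(Y,m(p^*D+E)+B)&\subseteq H^0(X,mD+p_*B),\\
H^0(X,mD+A)&\subseteq H^0(Y,m(p^*D+E)+p^*A),
\end{align*}
where $B$ is any $\bR$-divisor on $Y$ and $A$ is any ample Cartier divisor on $X$.

(3) Write $E=D+\sum r_j\dv f_j$, and let $B$ be the sum of the divisors of zeros of the $f_j$. Multiplication by $\prod f_j^{\lfloor mr_j\rfloor}$ embeds $H^0(X,mE)$ in $H^0(X,mD+B)$, so $h^0(X,mE)=o(m)$. The powers of a nonconstant $f\in H^0(X,lE)$ would give $h^0(X,klE)>k$ for all $k$. Hence there is no such $f$.
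\end{proof}

\begin{facts}\label{facts}
We use four classical results.
\begin{itemize}
\item[(1)] (Kawamata--Viehweg vanishing, \cite[Section 3.2]{F}.) Let $N$ be a nef and big $\bR$-divisor on a smooth projective variety $Y$, whose fractional part has simple normal crossing support. Then $H^1(Y,K_Y+\lceil N\rceil)=0$.
\item[(2)] (Hodge symmetry.) Let $\cM$ be a line bundle with a flat hermitian metric on a smooth projective variety $Z$. Then $\beta\mapsto[\bar\beta]$ is a bijection from $H^0(Z,\Omega_Z^p\otimes\cM)$ to the Dolbeault group $H^p(Z,\cM^{-1})$. Indeed, as for trivial $\cM$, conjugation preserves harmonic forms.
\item[(3)] (Albanese morphism, \cite[Sections 9.5 and 9.6]{Kl}.) There is a morphism $a\colon X\to\Alb X$ to an abelian variety such that $a^*\colon\Pic^0(\Alb X)\to\Pic^0(X)$ is an isomorphism. On tangent spaces it gives $H^1(\Alb X,\cO)\simeq H^1(X,\cO_X)$. Every numerically trivial line bundle on $X$ has a positive power in $\Pic^0(X)$.
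\item[(4)] (Automorphisms, \cite{MO}; see also \cite[Section 2]{X}.) Fix finitely many prime divisors on $X$. The automorphisms preserving each of them form a group scheme whose identity component is a smooth algebraic group of finite type. Its Lie algebra consists of the derivations of $\cO_X$ that preserve the ideal of each of these divisors.
\end{itemize}
\end{facts}

\section{Minimal model programs with scaling}\label{sec3}

\begin{defi}[Program with scaling]\label{scaling}
Let $(X,\Delta)$ be a projective $\bQ$-factorial dlt pair. Let $H\geq0$ be an $\bR$-divisor such that $(X,\Delta+H)$ is dlt and $K_X+\Delta+H$ is nef; a general, sufficiently ample $\bQ$-divisor will do. A \emph{log minimal model program with scaling of $H$} is a sequence
\[
X=X_0\dashrightarrow X_1\dashrightarrow X_2\dashrightarrow\cdots
\]
built as follows. Let $\Delta_i$ and $H_i$ be the push-forwards of $\Delta$ and $H$ to $X_i$, and put
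\[
D_i=K_{X_i}+\Delta_i,\qquad \lambda_i=\min\{t\geq0\mid D_i+tH_i\text{ is nef}\}.
\]
If $\lambda_i=0$, we stop. Otherwise we contract an extremal ray $R$ with $D_i\cdot R<0$ and $(D_i+\lambda_iH_i)\cdot R=0$. If this gives a Mori fiber space, we stop. If not, $X_i\dashrightarrow X_{i+1}$ is the divisorial contraction or the flip.
\end{defi}

The rays and flips in question exist (\cite{B}, \cite[Corollary 1.4.1]{BCHM}), and $1\geq\lambda_0\geq\lambda_1\geq\cdots$. Each $(X_i,\Delta_i)$ is $\bQ$-factorial and dlt. On a common resolution $p\colon Y\to X$, $q\colon Y\to X_i$, the negativity lemma gives
\begin{equation}\label{neg}
p^*D_0=q^*D_i+E,\qquad E\geq0\text{ and $q$-exceptional}.
\end{equation}

\begin{thm}[{\cite[Corollaries 1.4.2 and 1.3.3]{BCHM}}]\label{bchm}
Let $(X,\Delta)$ be a projective $\bQ$-factorial klt pair.
\begin{itemize}
\item[(1)] Suppose that $\Delta$ is big, $C\geq0$, $(X,\Delta+C)$ is klt and $K_X+\Delta+C$ is nef. Then every program with scaling of $C$ terminates.
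\item[(2)] If $K_X+\Delta$ is not pseudo-effective, then some $(K_X+\Delta)$-minimal model program ends with a Mori fiber space.
\end{itemize}
\end{thm}

The usual perturbation adapts (1) to dlt pairs.

\begin{lem}\label{limit}
In Definition \ref{scaling}, suppose that $H\geq A$ for an effective ample $\bR$-divisor $A$. If the program is infinite, then $\lambda_i\to0$.
\end{lem}

\begin{proof}
Suppose that $\lambda_i>t>0$ for all $i$. Put $\Theta=\Delta+t(H-A)$ and $C=(1-t)H$, and choose $0<\epsilon<1$ such that $tA+\epsilon\Theta$ is ample. The divisor
\[
(1-\epsilon)\Theta+C=\Delta+H-(tA+\epsilon\Theta)
\]
arises from $\Delta+H$ by lowering every nonzero coefficient, so it is a klt boundary. Take a general effective $A'\sim_{\bR}tA+\epsilon\Theta$ and put $\Delta'=(1-\epsilon)\Theta+A'$. Then $\Delta'\sim_{\bR}\Delta+tH$ is big and $(X,\Delta'+C)$ is klt. Since $\lambda_i>t$, our sequence is an infinite program for $(X,\Delta')$ with scaling of $C$. This contradicts Theorem \ref{bchm} (1).
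\end{proof}

\section{A lower bound for the number of sections}\label{sec4}

In this section $X$ is a normal projective variety of dimension $n\geq1$.

\begin{lem}\label{bound}
Let $p\colon Y\to X$ be a resolution, $N$ a nef $\bR$-divisor on $Y$, and $M=p_*N$. Then every very ample divisor $A$ on $X$ satisfies
\[
h^0(X,K_X+\lceil M\rceil+nA)\geq M\cdot A^{n-1}.
\]
\end{lem}

\begin{proof}
After blowing up $Y$, we may assume that $N$ has simple normal crossing support. It is enough to show
\[
h^0(Y,K_Y+\lceil N\rceil+nL)\geq N\cdot L^{n-1}
\]
for every big and base point free divisor $L$ on $Y$, since we can then take $L=p^*A$ and push forward. For $n=1$ this follows from Riemann--Roch. For $n\geq2$, a general $S\in|L|$ is smooth, irreducible and transverse to all strata of $\Supp N$. By Facts \ref{facts} (1), $H^1(Y,K_Y+\lceil N\rceil+(n-1)L)=0$. So the restriction
\[
H^0(Y,K_Y+\lceil N\rceil+nL)\to H^0(S,K_S+\lceil N|_S\rceil+(n-1)L|_S)
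\]
is surjective, and we conclude by induction on $n$.
\end{proof}

We also recall a standard consequence of the Hodge index theorem.

\begin{lem}\label{index}
If an $\bR$-Cartier divisor $D$ satisfies $D\cdot A^{n-1}=0$ for every very ample $A$, then $D\equiv0$.
\end{lem}

\begin{proof}
We may assume $n\geq2$. The polynomial $A\mapsto D\cdot A^{n-1}$ on $N^1(X)_{\bR}$ vanishes at the rational points of the ample cone, hence identically. Differentiating gives $D^2\cdot A^{n-2}=0$. Fix an ample $A$. By Bertini's theorem, any curve $C\subset X$ lies on an irreducible surface cut out by $n-2$ members of $|kA|$, for $k\gg0$. On a resolution of this surface we have $D^2=D\cdot A=0<A^2$. Thus $D\cdot C=0$ by the Hodge index theorem.
\end{proof}

\section{Minimal models when $\nu=0$}\label{sec5}

\begin{thm}\label{termination}
In Definition \ref{scaling}, suppose that $K_X+\Delta$ satisfies \eqref{star} and that $H\geq A$ for an effective ample $\bR$-divisor $A$. Then the program ends with a log minimal model $(X_j,\Delta_j)$, and $K_{X_j}+\Delta_j\equiv0$.
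\end{thm}

\begin{proof}
We may assume $n=\dim X\geq1$. By \eqref{neg} and Lemma \ref{basic} (2), every $D_i$ satisfies \eqref{star}. In particular, no Mori fiber space occurs. If the program is finite, let $X_j$ be its last model, so that $\lambda_j=0$. If it is infinite, choose $j$ such that all later steps are flips; in this case $\lambda_i\to0$ by Lemma \ref{limit}. In either case, for each integer $m>0$ there is an $i\geq j$ such that $m\lambda_i\leq1$ and $X_j\dashrightarrow X_i$ is an isomorphism in codimension one.

The divisor $M=m(D_j+\lambda_iH_j)$ is the push-forward of a nef divisor, namely of the pull-back of $m(D_i+\lambda_iH_i)$ to a common resolution. Let $\Sigma$ be the reduced divisor with support $\Supp D_j\cup\Supp H_j$. Then
\[
mD_j\leq M\leq\lceil M\rceil\leq mD_j+H_j+\Sigma.
\]
For any very ample divisor $L$ on $X_j$, Lemma \ref{bound} therefore gives
\[
m\,D_j\cdot L^{n-1}\leq h^0(X_j,\,mD_j+K_{X_j}+H_j+\Sigma+nL)=o(m).
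\]
So $D_j\cdot L^{n-1}\leq0$, and equality holds because $D_j$ is pseudo-effective. By Lemma \ref{index}, $D_j\equiv0$. In particular, the program stops at $X_j$.
\end{proof}

\section{Abundance when $\nu=0$}\label{sec6}

The goal of this section is the following statement.

\begin{thm}\label{abundance}
Let $(X,\Delta)$ be a projective log canonical pair, where $\Delta$ is a $\bK$-divisor. If $K_X+\Delta$ satisfies \eqref{star}, then it is $\bK$-linearly equivalent to an effective divisor. In particular, $K_X+\Delta\equiv0$ implies $K_X+\Delta\sim_{\bK}0$.
\end{thm}

The last assertion follows from the first by Lemma \ref{basic} (1), because a numerically trivial effective divisor is zero. We begin with the essential case.

\begin{prop}[cf.\ {\cite[V, 4.9]{N}, \cite[Theorem 4.2]{A}}]\label{klt}
Let $(X,\Delta)$ be a projective klt pair, where $\Delta$ is a $\bQ$-divisor. If $K_X+\Delta\equiv0$, then $K_X+\Delta\sim_{\bQ}0$.
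\end{prop}

\begin{proof}
We may assume $n=\dim X\geq1$. Fix a point $x$ of $X^\circ=X_{\mathrm{reg}}\setminus\Supp\Delta$, and normalize $a\colon X\to\Alb X$ by $a(x)=0$. The group $\Pic^0(\Alb X)$ is divisible. So by Facts \ref{facts} (3) there are $m>0$ and $\cP\in\Pic^0(\Alb X)$ such that
\[
\cO_X(m(K_X+\Delta))\otimes\cL^{m}\simeq\cO_X,\qquad\text{where }\cL=a^*\cP.
\]
It suffices to prove that $\cP$ is torsion. We give $\cP$ a flat hermitian metric. The isomorphism above provides a rational section $\sigma$ of $(\Omega^n_X\otimes\cL)^{\otimes m}$ with divisor $-m\Delta$. Such a section is unique up to a constant.

Write $\sigma=u\theta^{m}$, where $u\in\bC(X)^*$ and $\theta$ is a rational $\cL$-valued $n$-form. Let $Z$ be a projective resolution of the normalization of $X$ in the Galois extension $\bC(X)(u^{1/m})$, and let $g\colon Z\to X$ be the induced morphism. Put
\[
\cM=g^*\cL,\qquad \omega=u^{1/m}g^*\theta.
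\]
The $\cM$-valued $n$-form $\omega$ has divisor $K_Z-g^*(K_X+\Delta)$. The coefficients of this divisor are integers, and they are greater than $-1$ because $(X,\Delta)$ is klt (\cite[Proposition 5.20]{KM}). Thus $\omega\in H^0(Z,\Omega_Z^n\otimes\cM)$.

For a rational $\cM$-valued $n$-form $\eta$ on $Z$, let $\tau(\eta)\in\bC(X)$ be the average of the Galois conjugates of the function $\eta/\omega$. The map $\tau$ is $\bC(X)$-linear, and $\tau(\omega)=1$. Let $G$ be the identity component of the group of automorphisms of $X$ that preserve each component of $\Delta$.

\begin{cl}\label{cl1}
The map $\tau$ sends $g_*(\Omega_Z^n\otimes\cM)$ to $\cO_X$. For each $\beta\in H^0(Z,\Omega_Z^{n-1}\otimes\cM)$, the derivation
\[
v_\beta\colon\cO_X\to\cO_X,\qquad h\mapsto\tau(g^*dh\wedge\beta)
\]
belongs to $\Lie G$.
\end{cl}

\begin{proof}[Proof of Claim \ref{cl1}]
Let $\Gamma\subset X$ be a prime divisor and $b\geq0$ its coefficient in $\Delta$. The prime divisors $F\subset Z$ with $g(F)=\Gamma$ are conjugate under the Galois group. If $e$ is their ramification index, then $\ord_F\omega=e-1-eb$. Hence
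\begin{equation}\label{order}
\ord_\Gamma\tau(\eta)\geq b-1+\frac{1+\min_F\ord_F\eta}{e}.
\end{equation}
If $\eta$ is regular along every $F$, then the integer $\ord_\Gamma\tau(\eta)$ is greater than $-1$. Since $X$ is normal, this proves the first assertion.

Now suppose that $b>0$ and that the local function $h$ vanishes on $\Gamma$. Then $g^*dh$ vanishes to order at least $e-1$ along each $F$, and \eqref{order} gives $\ord_\Gamma v_\beta(h)\geq b>0$. So $v_\beta$ preserves the ideal of $\Gamma$, and Facts \ref{facts} (4) applies.
\end{proof}

For $\gamma\in G$ put $\rho(\gamma)=a(\gamma x)$. The rigidity lemma, applied to $(\gamma,y)\mapsto a(\gamma y)-a(y)$, shows that
\[
a(\gamma y)=a(y)+\rho(\gamma)\qquad\text{for all }y\in X.
\]
In particular, $\rho\colon G\to\Alb X$ is a homomorphism of algebraic groups.

\begin{cl}\label{cl2}
The homomorphism $\rho$ is surjective.
\end{cl}

\begin{proof}[Proof of Claim \ref{cl2}]
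Let $\alpha\neq0$ be a holomorphic $1$-form on $\Alb X$. It suffices to show that $\alpha$ does not vanish on $d\rho(\Lie G)$. Let $\alpha_Z$ be its pull-back to $Z$, and consider
\[
H^1(\Alb X,\cO)\simeq H^1(X,\cO_X)\xrightarrow{\ \omega\ }H^1(X,g_*(\Omega_Z^n\otimes\cM))\to H^1(Z,\Omega_Z^n\otimes\cM).
\]
Multiplication by $\omega$ is injective here, because $\tau$ is a left inverse. The last map is injective by the Leray spectral sequence. So the image $[\bar\alpha_Z\wedge\omega]$ of the nonzero class $[\bar\alpha]$ is nonzero. By Serre duality, it pairs nontrivially with some class in $H^{n-1}(Z,\cM^{-1})$. By Facts \ref{facts} (2), that class is $[\bar\beta]$ for some $\beta\in H^0(Z,\Omega_Z^{n-1}\otimes\cM)$. Conjugating the pairing, we obtain
\[
0\neq\int_Z\alpha_Z\wedge\beta\wedge\bar\omega
=\int_Z\frac{\alpha_Z\wedge\beta}{\omega}\,\omega\wedge\bar\omega
=\tau(\alpha_Z\wedge\beta)\int_Z\omega\wedge\bar\omega.
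\]
For the last equality, note that the Galois group acts on a dense open subset of $Z$ and preserves $\omega\wedge\bar\omega$, and that $\tau(\alpha_Z\wedge\beta)\in H^0(X,\cO_X)$ is a constant. By the definition of $v_\beta$, this constant equals $(a^*\alpha)(v_\beta)$. Evaluating at $x$ gives $\alpha(d\rho(v_\beta))\neq0$.
\end{proof}

Let $J$ be the kernel of $\rho$. An element $\delta\in J$ satisfies $a\circ\delta=a$, so $\delta^*\cL=\cL$ as hermitian line bundles. It also preserves $\Delta$. Hence $\delta^*\sigma=c(\delta)\sigma$ for a character $c\colon J\to\bC^*$. The volume form $\mu=|\sigma|^{2/m}$ on $X^\circ$ pulls back to $i^{n^2}\omega\wedge\bar\omega$ on $Z$, so its total mass is finite and positive. Since $\delta^*\mu=|c(\delta)|^{2/m}\mu$, it follows that $|c(\delta)|=1$.

Fix a nonzero $\xi\in\bigwedge^nT_xX$, and for $\gamma\in G$ put
\[
s(\gamma)=\bigl\langle\sigma(\gamma x),(\gamma_*\xi)^{\otimes m}\bigr\rangle\in\cP^m_{\rho(\gamma)}.
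\]
As $\gamma x\in X^\circ$, this is a regular and nowhere vanishing section of $\rho^*\cP^m$. It satisfies $s(\delta\gamma)=c(\delta)s(\gamma)$ for $\delta\in J$. In particular, $c(\delta)=s(\delta)/s(1)$ is a regular function on the algebraic group $J$. So $c(J)$ is an algebraic subgroup of $\bC^*$ lying in the unit circle, and it is therefore finite, say of order $k$. Then $s^k$ is $J$-invariant. By Claim \ref{cl2} it descends to a nowhere vanishing section of $\cP^{mk}$ on $G/J=\Alb X$. Thus $\cP$ is torsion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abundance}]
We argue by induction on $\dim X$, the case of a point being trivial.

\smallskip
\noindent\emph{Step 1: reduction to a $\bQ$-factorial dlt pair with $K_X+\Delta\equiv0$.}
Let $p\colon Y\to X$ be a log resolution. Let $\Delta_Y$ be the sum of the strict transform of $\Delta$ and the reduced exceptional divisor. Then $K_Y+\Delta_Y-p^*(K_X+\Delta)$ is effective and exceptional, so $K_Y+\Delta_Y$ satisfies \eqref{star} by Lemma \ref{basic} (2). Theorem \ref{termination} gives a $\bQ$-factorial dlt log minimal model $(X',\Delta')$ of $(Y,\Delta_Y)$ with $K_{X'}+\Delta'\equiv0$. If $K_{X'}+\Delta'\sim_{\bK}0$, then $K_Y+\Delta_Y$ is $\bK$-linearly equivalent to an effective divisor by \eqref{neg}, and so is its push-forward $K_X+\Delta$. We may therefore replace $(X,\Delta)$ by $(X',\Delta')$.

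\smallskip
\noindent\emph{Step 2: reduction to $\bK=\bQ$.}
Consider the $\bR$-divisors $B$ supported on $\Supp\Delta$ that have coefficient $1$ along $\lfloor\Delta\rfloor$ and satisfy $K_X+B\equiv0$. They form an affine space defined over $\bQ$, which contains $\Delta$. For $B$ near $\Delta$ in this space, $(X,B)$ is dlt. Hence $\Delta$ is a convex combination of rational dlt boundaries $B$ with $K_X+B\equiv0$, and it suffices to treat these.

\smallskip
\noindent\emph{Step 3: the induction, following \cite{G2}.}
By Proposition \ref{klt}, we may assume that $S=\lfloor\Delta\rfloor\neq0$. The pair $(X,\Delta-S)$ is klt, and $K_X+\Delta-S\equiv-S$ is not pseudo-effective. By Theorem \ref{bchm} (2), some program $X\dashrightarrow X'$ for this pair ends with a Mori fiber space $f\colon X'\to W$. Let $\Delta'$ and $S'$ be the push-forwards of $\Delta$ and $S$.

A line bundle that is numerically trivial on a contracted ray descends along the contraction (\cite[Theorem 3.7 (4)]{KM}). Apply this to a multiple of $K_X+\Delta$ at each step. It shows that $K_X+\Delta$ and $K_{X'}+\Delta'$ have the same pull-back to a common resolution, so that $(X',\Delta')$ is log canonical and $K_{X'}+\Delta'\equiv0$. It also shows that $K_{X'}+\Delta'\sim_{\bQ}f^*Q$ for a $\bQ$-Cartier divisor $Q$ on $W$.

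Since $S'$ is $f$-ample, one of its components dominates $W$. Let $T$ be the normalization of this component and $h\colon T\to W$ the induced surjection. By adjunction (\cite[Section 4.1]{Ko}) there is an effective $\bQ$-divisor $\Delta_T$ such that $(T,\Delta_T)$ is log canonical and
\[
K_T+\Delta_T\sim_{\bQ}(K_{X'}+\Delta')|_T\sim_{\bQ}h^*Q.
\]
This divisor is numerically trivial, so $h^*Q\sim_{\bQ}0$ by induction. Let $T\to W'\to W$ be the Stein factorization of $h$. The pull-back of $Q$ to $W'$ is torsion by the projection formula, and taking the norm gives $Q\sim_{\bQ}0$. Hence $K_{X'}+\Delta'\sim_{\bQ}0$, and so $K_X+\Delta\sim_{\bQ}0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
In both theorems $K_X+\Delta$ satisfies \eqref{star}, by Lemma \ref{basic} (1). For Theorem \ref{main1}, the program ends with $K_{X'}+\Delta'\equiv0$ by Theorem \ref{termination}, and then $K_{X'}+\Delta'\sim_{\bR}0$ by Theorem \ref{abundance}. For Theorem \ref{main2}, let $\Delta$ be a $\bK$-divisor. Theorem \ref{abundance} gives $K_X+\Delta\sim_{\bK}E\geq0$, and $K(K_X+\Delta)=\kappa(E)=0$ by Lemma \ref{basic} (3). When $\bK=\bQ$, we also have $\kappa(K_X+\Delta)=\kappa(E)=0$.
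\end{proof}

\end{document}
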